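# Sharp uncertainty principles for bases of $L^2(\mathbb R^d)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig and Malinnikova proved that no Riesz basis of $L^2(\mathbb R^d)$ has uniformly bounded phase-space moments of order greater than $2d$. We strengthen this in three ways. First, a Riesz basis uniformly localized with respect to a moderate weight $w$ exists if and only if $\int 1/w=\infty$; in particular, Bourgain's basis can be improved by a logarithm. Second, we prove a dimension-free quantitative uncertainty principle for Riesz sequences, which gives the Balian–Low theorem for Gabor Riesz bases over arbitrary index sets. Third, we determine exactly which moments can be uniformly bounded for a complete, uniformly minimal system.

## 1. Introduction

For $z=(x,\xi)\in\mathbb R^{2d}$ put $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ and $\langle z\rangle=1+|z|$. Let
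$$\gamma(t)=2^{d/4}e^{-\pi|t|^2},\qquad \gamma_z=\pi(z)\gamma,\qquad Vf(z)=\langle f,\gamma_z\rangle .$$
The map $V:L^2(\mathbb R^d)\to L^2(\mathbb R^{2d})$ is an isometry, and $|V\pi(\lambda)f(z)|=|Vf(z-\lambda)|$.

A *weight* is a measurable function $w\ge1$ such that $w(z+y)\le C\langle y\rangle^k w(z)$ for some $C,k$. Put $\|\varphi\|_w^2=\int|V\varphi|^2w$.

When we write $f_n=\pi(\lambda_n)\varphi_n$, we call $\lambda_n$ the *centres* and $\varphi_n$ the *profiles*. The sequence $(f_n)$ is *$w$-localized* if the centres can be chosen so that $\sup_n\|\varphi_n\|_w<\infty$.

The marginals of $|V\varphi|^2$ are $|\varphi|^2*\gamma^2$ and $|\hat\varphi|^2*\gamma^2$. So if $w(x,\xi)=u(x)+v(\xi)$ with weights $u,v$ on $\mathbb R^d$, then $w$-localization means exactly that
$$\sup_n\Big(\inf_a\int u(x-a)|f_n(x)|^2dx+\inf_b\int v(\xi-b)|\hat f_n(\xi)|^2d\xi\Big)<\infty. \tag{1}$$
The case $w=\langle z\rangle^{2s}$ is called *localization of magnitude $s$*.

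### Previous results

**General bases.** Bourgain [Bo] constructed an orthonormal basis of $L^2(\mathbb R)$ with localization of magnitude $1$. Benedetto and Powell [BP] extended this to the weights $\langle x\rangle^p+\langle\xi\rangle^q$ with $1/p+1/q=1$.

Gröchenig and Malinnikova [GM], extending an unpublished result of Steger, proved that no Riesz basis of $L^2(\mathbb R^d)$ has localization of magnitude $s>d$. They note that $s=d$ is attained. The final remarks of their preprint ask for a $(p,q)$ version and propose product weights.

**Gabor systems** $G(g,\Lambda)=(\pi(\lambda)g)_{\lambda\in\Lambda}$. The Balian–Low theorem says that a Gabor Riesz basis over a *lattice* cannot have finite second moments in both time and frequency. See [CP] for an up-to-date account covering all lattices, and [BCM] for orthonormal bases with $\Lambda=-\Lambda$. For $\Lambda=\mathbb Z^2$, Gautam [Ga] proved a $(p,q)$ version, and Nitzan and Olsen [NO2] proved the stronger bound
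$$\int_{|x|>R}|g|^2+\int_{|\xi|>L}|\hat g|^2\ge \frac{c}{RL}\qquad(R,L\ge1).$$

For arbitrary $\Lambda$, Riesz bases are excluded when $Vg\in L^1$ [AFK, GOR], and also for finitely many such windows [LMZ]. Finite second moments do not imply $Vg\in L^1$ in any dimension. A related non-periodic result for orthonormal Wannier bases assumes moments of order greater than $2$ [LS].

Finally, a complete and minimal system $G(g,\mathbb Z^2)$ cannot have localization of magnitude $2$ [DJ]. For every $s<2$ there is one with localization of magnitude $s$ [NO1, Theorem 1(b)].

### New results

**Theorem A.** *Let $w$ be a weight on $\mathbb R^{2d}$. Then $L^2(\mathbb R^d)$ has a $w$-localized Riesz basis if and only if*
$$\int_{\mathbb R^{2d}}\frac{dz}{w(z)}=\infty .$$
*If the integral diverges, $w$ is even, and $w(z+z')\le C(w(z)+w(z'))$, then there is a $w$-localized orthonormal basis.*

The theorem of [GM] is the case $w=\langle z\rangle^{2s}$, $s>d$. Evaluating the integral gives the following further cases of (1), where $\alpha\ge0$ and $p,q>0$.

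- For $u=v=\langle x\rangle^{2d}\log^\alpha(e+|x|)$, an orthonormal basis exists if $\alpha\le1$, and no Riesz basis exists if $\alpha>1$. Thus Bourgain's localization is not optimal.
- For $u=\langle x\rangle^p$ and $v=\langle\xi\rangle^q$, an orthonormal basis exists if $1/p+1/q\ge1/d$, and no Riesz basis exists otherwise.
- For $u=\prod_j\langle x_j\rangle^p$ and $v=\prod_j\langle\xi_j\rangle^q$, a Riesz basis exists if and only if $1/p+1/q\ge1$.

In [GM], the hypothesis $s>d$ forces the centres to have density $1$. The next theorem shows that at density $1$ even second moments in a single pair of conjugate variables cannot be uniformly bounded.

Let $\Omega_m\subset\mathbb R^{2d}$ be cubes whose side lengths tend to infinity, and put $N_m=\#\{n:\lambda_n\in\Omega_m\}$. We say that the centres have *density $D$ along $(\Omega_m)$* if $N_m/|\Omega_m|\to D$. For suitable cubes, $D$ is the upper Beurling density. Define the tails
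$$\omega_n(R,L)=\int_{|x_1|>R}|\varphi_n|^2dx+\int_{|\xi_1|>L}|\hat\varphi_n|^2d\xi,\qquad
\omega(R,L)=\liminf_{m\to\infty}\frac1{N_m}\sum_{\lambda_n\in\Omega_m}\omega_n(R,L).$$

**Theorem B.** *There is an absolute constant $c_0>0$ with the following property. Let $f_n=\pi(\lambda_n)\varphi_n$ be a Riesz sequence in $L^2(\mathbb R^d)$, that is,*
$$A\|c\|_2^2\le\Big\|\sum c_nf_n\Big\|^2\le B\|c\|_2^2,\qquad 0<A\le B<\infty.$$
*Suppose the profiles are precompact in $L^2$ and the centres have density $D>0$ along $(\Omega_m)$. Put $\beta=c_0AD/B$. Then $D\le1$, and*
$$\omega(R,L)\ge A\Big(\frac{\beta}{RL}-(1-D)\Big)\qquad\text{for } R,L>0,\ RL\ge1. \tag{2}$$
*Moreover, for $1<p,q<\infty$ with $1/p+1/q=1$,*
$$\Big(\sup_n\int|x_1|^p|\varphi_n|^2\Big)^{1/p}\Big(\sup_n\int|\xi_1|^q|\hat\varphi_n|^2\Big)^{1/q}\ \ge\ \frac{A\beta}{2}\Big(\log\frac{\beta}{1-D}-1\Big), \tag{3}$$
*where the right side is $+\infty$ if $D=1$.*

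Localization of any positive magnitude gives precompact profiles. A Gabor system has only one profile, and the index set of a Gabor Riesz basis has upper Beurling density $1$ ([RS], [CDH, Corollary 3.7]). Hence we obtain the following.

**Corollary (Balian–Low theorem for arbitrary index sets).** *Let $g\in L^2(\mathbb R^d)$ and let $\Lambda\subset\mathbb R^{2d}$ be any set such that $G(g,\Lambda)$ is a Riesz basis with bounds $A,B$. Then*
$$\int_{|x_1|>R}|g|^2+\int_{|\xi_1|>L}|\hat g|^2\ge\frac{c_0A^2}{B\,RL}\qquad(RL\ge1),$$
*and $\|x_1g\|_2\,\|\xi_1\hat g\|_2=\infty$.*

The order $1/(RL)$ is attained by $g=1_{[0,1]^d}$ with $R=1$. Already for $\Lambda=\mathbb Z^2$, second moments cannot be replaced by lower ones [BCGP].

The last theorem removes the Riesz condition. A sequence is *uniformly minimal* if, for some $\delta>0$ and all finite sums,
$$\Big\|\sum c_nf_n\Big\|\ge\delta\max_n|c_n|. \tag{4}$$

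**Theorem C.** *Let $s>0$. The space $L^2(\mathbb R^d)$ contains a complete, uniformly minimal sequence with localization of magnitude $s$ if and only if*
$$s<2\quad(d=1),\qquad\qquad s\le2d\quad(d\ge2).$$

A normalized Schauder basis is complete and uniformly minimal. So no Gabor system with a Schwartz window is a Schauder basis, for any index set and any ordering. By the Bargmann transform, the Fock space over $\mathbb C^d$ has no Schauder basis of reproducing kernels; for $d=1$ compare [SS]. We do not determine the exact threshold for Schauder bases.

**Methods.** The main new tool is a finite-dimensional trace identity (Section 3). Like the arguments of Battle [Ba], Steger and [GM], it rests on the canonical commutation relation, but it needs no localization of the dual system.

Several other steps adapt known ideas. The dimension counts follow [RS]. The smooth truncation in Section 4 was used for lattices in [NO2]. The "only if" part of Theorem A adapts the perturbation argument of [GM]. The constructions in Section 6 develop Bourgain's idea of spreading one vector over many distant wave packets.

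## 2. Preliminaries

Let $X$ be multiplication by $x_1$, and let $P=(2\pi i)^{-1}\partial_1$. For $f,h\in\operatorname{Dom}X\cap\operatorname{Dom}P$, integration by parts gives
$$\langle Pf,Xh\rangle-\langle Xf,Ph\rangle=\tfrac{i}{2\pi}\langle f,h\rangle. \tag{5}$$
For $\lambda=(a,b)$ and $y=(x,\xi)$ put $\sigma(\lambda,y)=b\cdot x-a\cdot\xi$. Then
$$(X-a_1)\pi(\lambda)=\pi(\lambda)X,\quad (P-b_1)\pi(\lambda)=\pi(\lambda)P,\quad \pi(\lambda)\pi(y)=e^{2\pi i\sigma(\lambda,y)}\pi(y)\pi(\lambda). \tag{6}$$

For a bounded measurable set $\Omega\subset\mathbb R^{2d}$ put $T_\Omega=V^*1_\Omega V$. Then $0\le T_\Omega\le1$ and $\operatorname{tr}T_\Omega=|\Omega|$. Also
$$\|\varphi-T_\Omega\varphi\|^2\le\|\varphi\|_w^2\,\sup_{\Omega^c}(1/w).$$
Since $T_\Omega$ is compact, a $\|\cdot\|_w$-bounded set is precompact in $L^2$ whenever $w(z)\to\infty$ as $|z|\to\infty$.

The centres are *relatively separated* if the number of indices $n$ with $\lambda_n\in z+[0,1]^{2d}$ is bounded uniformly in $z$.

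**Lemma 1.** *A uniformly minimal sequence with precompact profiles has relatively separated centres.*

*Proof.* For $\lambda_n\in z+[0,1]^{2d}$, the vectors $\pi(z)^{-1}f_n$ are $\delta$-separated. They lie in the set $\{\zeta\pi(y)\varphi_k:|\zeta|=1,\ y\in[0,1]^{2d},\ k\ge1\}$, which is precompact and independent of $z$. ∎

The *synthesis operator* of $(f_n)$ is the map $c\mapsto\sum c_nf_n$ on $\ell^2$. For functions $F_n,W_n\ge0$ on $\mathbb R^{2d}$, the Cauchy–Schwarz inequality gives
$$\int\Big(\sum_n|c_n|F_nW_n\Big)^2\le\|c\|_2^2\ \sup_n\int F_n^2\ \cdot\ \sup_z\sum_nW_n(z)^2. \tag{7}$$
Take $W_n=w(\cdot-\lambda_n)^{-1/2}$ and $F_n=|Vf_n|/W_n$. It follows that if $\int1/w<\infty$, then a $w$-localized sequence with relatively separated centres has a bounded synthesis operator.

We also need two pointwise bounds. The inner product $\langle\pi(y)\gamma_u,\gamma_z\rangle$ equals $e^{iQ}e^{-\pi|y+u-z|^2/2}$, where $Q$ is a real quadratic form in $(y,u,z)$. For $|y|\le1$ it is therefore $O(e^{-|u-z|^2})$, and its $y$-gradient is $O(\langle z\rangle e^{-|u-z|^2})$.

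Put $\Phi=|V\varphi|*e^{-|\cdot|^2}$ and use $\varphi=\int V\varphi(u)\gamma_u\,du$. For $|y|\le1$ we obtain
$$|VX\varphi(z)|+|VP\varphi(z)|\le C\langle z\rangle\Phi(z),\qquad |V(\pi(y)\varphi-\varphi)(z)|\le C\min(1,|y|\langle z\rangle)\,\Phi(z). \tag{8}$$
By Minkowski's inequality, $\int\Phi^2w\le C\|\varphi\|_w^2$ for every weight $w$.

## 3. Small eigenvalues of Gram matrices

We write $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm.

**Lemma 2.** *Let $H:\mathbb C^N\to L^2$ have range in $\operatorname{Dom}X\cap\operatorname{Dom}P$. Let $a,b$ be real diagonal $N\times N$ matrices, and put*
$$H_1=XH-Ha,\qquad H_2=PH-Hb .$$
*For $\tau>0$, let $\nu$ be the number of eigenvalues of $H^*H$ in $[0,\tau)$. Let $\Pi$ be the spectral projection of $HH^*$ for $[0,\tau)$. Then*
$$N-\nu\le\frac{4\pi}{\tau}\Big(\nu\|H_1\|\|H_2\|+\|\Pi H_1\|_{HS}\|\Pi H_2\|_{HS}\Big).$$

*Proof.* Put $M=H^*H$. The matrices
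$$\tilde X=H^*XH=H^*H_1+Ma,\qquad \tilde P=H^*PH=H^*H_2+Mb$$
are Hermitian. Hence
$$[a,M]=H^*H_1-H_1^*H,\qquad [b,M]=H^*H_2-H_2^*H. \tag{9}$$
Expanding, and using (5) and $ab=ba$, we get
$$\begin{aligned}H_1^*H_2-H_2^*H_1&=\tfrac i{2\pi}M+[b,\tilde X]-[a,\tilde P]+aMb-bMa\\&=\tfrac i{2\pi}M+[b,H^*H_1]-[a,H^*H_2].\end{aligned}$$
Let $g(t)=1/\max(t,\tau)$ and $G=g(M)$. Multiply by $G$ and take traces:
$$\tfrac i{2\pi}\operatorname{tr}(GM)=\operatorname{tr}\big(G(H_1^*H_2-H_2^*H_1)\big)+\operatorname{tr}\big([b,G]H^*H_1\big)-\operatorname{tr}\big([a,G]H^*H_2\big). \tag{10}$$

Choose orthonormal bases $(v_k)_{k\le N}$ of $\mathbb C^N$ and $(u_j)_{j\ge1}$ of $L^2$ with $Hv_k=s_ku_k$ and $s_k\ge0$. Put $t_k=s_k^2$ for $k\le N$, and $t_j=0$ for $j>N$. Define
$$\alpha_{jk}=\langle H_1v_k,u_j\rangle,\qquad \beta_{jk}=\langle H_2v_k,u_j\rangle,\qquad g_{jk}=\frac{g(t_j)-g(t_k)}{t_j-t_k}.$$
When $t_j=t_k$, divided differences are interpreted as right derivatives.

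In the basis $(v_k)$ we have $(H^*H_1)_{jk}=s_j\alpha_{jk}$. By (9),
$$[a,G]_{jk}=g_{jk}[a,M]_{jk}=g_{jk}\big(s_j\alpha_{jk}-s_k\overline{\alpha_{kj}}\big).$$
The same formulas hold with $H_2,b,\beta$ in place of $H_1,a,\alpha$.

The first term on the right of (10) equals $2i\operatorname{Im}\sum_{j\ge1,\,k\le N}g(t_k)\overline{\alpha_{jk}}\beta_{jk}$. The other two together equal
$$\sum_{j,k\le N}g_{jk}s_js_k(\beta_{jk}\alpha_{kj}-\alpha_{jk}\beta_{kj})+\sum_{j,k\le N}g_{jk}t_k\big(\overline{\alpha_{kj}}\beta_{kj}-\overline{\beta_{kj}}\alpha_{kj}\big).$$
The first sum vanishes by antisymmetry in $j,k$. Interchanging $j$ and $k$ in the second gives the identity
$$\sum_{k\le N}\min(t_k/\tau,1)=4\pi\operatorname{Im}\sum_{j\ge1,\,k\le N}m_{jk}\,\overline{\alpha_{jk}}\beta_{jk},\qquad m_{jk}=g(t_k)+t_jg_{jk}. \tag{11}$$

The number $m_{jk}$ is the divided difference of $tg(t)=\min(t/\tau,1)$ at $t_j,t_k$. So $0\le m_{jk}\le1/\tau$, and $m_{jk}=0$ unless $t_k<\tau$ or $t_j<\tau$. By Cauchy–Schwarz,
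$$\sum_{j,k:\,t_k<\tau}|\alpha_{jk}\beta_{jk}|\le\nu\|H_1\|\|H_2\|,\qquad \sum_{j,k:\,t_j<\tau}|\alpha_{jk}\beta_{jk}|\le\|\Pi H_1\|_{HS}\|\Pi H_2\|_{HS}.$$
The left side of (11) is at least $N-\nu$, which proves the lemma. ∎

**Proposition 3.** *Let $h_n=\pi(\lambda_n)\psi_n$ have relatively separated centres of density $D$ along $(\Omega_m)$. Assume that:*

- *the sets $\{\psi_n\}$, $\{X\psi_n\}$ and $\{P\psi_n\}$ are precompact in $L^2$;*
- *the synthesis operators of $(\pi(\lambda_n)X\psi_n)$ and $(\pi(\lambda_n)P\psi_n)$ have norms at most $K_1$ and $K_2$.*

*Let $\nu_m(\tau)$ be the number of eigenvalues in $[0,\tau)$ of the Gram matrix of $(h_n)_{\lambda_n\in\Omega_m}$. Put $\nu(\tau)=\liminf_m\nu_m(\tau)/|\Omega_m|$. Then, for every $\tau>0$,*
$$D-\nu(\tau)\le1,\qquad D-\nu(\tau)\le\frac{4\pi K_1K_2}{\tau}\big(1-D+2\nu(\tau)\big). \tag{12}$$

*Proof.* Fix $\tau$ and write $\Omega=\Omega_m$, $T=T_\Omega$. Let $H$ be the synthesis operator of $(h_n)_{\lambda_n\in\Omega}$. Let the diagonal matrices $a,b$ list the $x_1$- and $\xi_1$-coordinates of these centres. By (6), the columns of $H_1$ and $H_2$ are $\pi(\lambda_n)X\psi_n$ and $\pi(\lambda_n)P\psi_n$. Thus $\|H_i\|\le K_i$.

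As $m\to\infty$,
$$\operatorname{tr}\big(H^*(1-T)H\big)=\sum_{\lambda_n\in\Omega}\int_{\Omega^c}|V\psi_n(z-\lambda_n)|^2dz=o(|\Omega|).$$
Indeed, for fixed $\rho$ only $o(|\Omega|)$ centres lie within distance $\rho$ of $\partial\Omega$. Each remaining term is at most $\sup_n\int_{|z|>\rho}|V\psi_n|^2$, which tends to $0$ as $\rho\to\infty$ by precompactness. In the same way,
$$\|(1-T)H_i\|_{HS}^2\le\operatorname{tr}\big(H_i^*(1-T)H_i\big)=o(|\Omega|).$$

In the notation of Lemma 2,
$$\begin{aligned}\|\Pi T\|_{HS}^2\le\operatorname{tr}(\Pi T\Pi)&=|\Omega|-(N_m-\nu_m)+\sum_{t_j\ge\tau}\langle(1-T)u_j,u_j\rangle\\&\le|\Omega|-N_m+\nu_m+\tau^{-1}\operatorname{tr}\big(H^*(1-T)H\big).\end{aligned}$$
Pass to a subsequence along which $\nu_m/|\Omega_m|\to\nu(\tau)$. Since the left side is nonnegative, the first inequality in (12) follows.

Next, $\|\Pi H_i\|_{HS}\le K_i\|\Pi T\|_{HS}+\|(1-T)H_i\|_{HS}$. Along the subsequence, therefore,
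$$\limsup\ \|\Pi H_i\|_{HS}^2/|\Omega|\le K_i^2\big(1-D+\nu(\tau)\big).$$
Dividing the inequality of Lemma 2 by $|\Omega|$ gives the second inequality in (12). ∎

## 4. Proof of Theorem B

The centres are relatively separated by Lemma 1. Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\chi_1(t)=t\chi(t)$. For $RL\ge1$ define
$$\psi_n=\chi(X/R)\chi(P/L)\varphi_n,\qquad h_n=\pi(\lambda_n)\psi_n .$$
Then $\|f_n-h_n\|^2\le2\omega_n(R,L)$, and
$$\begin{aligned}X\psi_n&=R\,\chi_1(X/R)\chi(P/L)\varphi_n,\\ P\psi_n&=L\,\chi(X/R)\chi_1(P/L)\varphi_n+(2\pi iR)^{-1}\chi'(X/R)\chi(P/L)\varphi_n .\end{aligned}$$
Each of $\{\psi_n\}$, $\{X\psi_n\}$, $\{P\psi_n\}$ is the image of $\{\varphi_n\}$ under a bounded operator, so it is precompact.

By (6), applying the same $\pi(y)$ to all profiles does not change the norm of the synthesis operator. For $k\in C_c^\infty(\mathbb R)$ we have $k(X/R)=\int\hat k(t)e^{2\pi itX/R}dt$, and likewise for $k(P/L)$. The exponentials here are operators of the form $\pi(y)$. So applying $k(X/R)$ or $k(P/L)$ to all profiles multiplies the synthesis norm by at most $\|\hat k\|_1$.

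Since $1/R\le L$, Proposition 3 applies with
$$K_1=CR\sqrt B,\qquad K_2=CL\sqrt B,$$
where $C$ is absolute.

Take $\tau=A/4$. Let $F,H$ be the synthesis operators of $(f_n)$ and $(h_n)$, restricted to $\lambda_n\in\Omega_m$. A unit eigenvector $v$ of $H^*H$ with eigenvalue below $\tau$ satisfies $\|(F-H)v\|\ge\sqrt A/2$. Therefore
$$\frac A4\,\nu_m(\tau)\le\|F-H\|_{HS}^2\le2\sum_{\lambda_n\in\Omega_m}\omega_n(R,L),$$
and so $\nu(\tau)\le8D\,\omega(R,L)/A$.

By precompactness, $\omega(R,L)\to0$ as $R,L\to\infty$. The first inequality in (12) thus gives $D\le1$. Since $BRL/A\ge1$, the second then gives
$$D\le C'\,\frac BA\,RL\,\Big(1-D+\frac{\omega(R,L)}A\Big)$$
with $C'$ absolute. This is (2), with $c_0=1/C'$.

For (3), denote the two suprema by $S_p$ and $S_q'$. Both are positive, and we may assume that they are finite. By Fatou's lemma and Fubini's theorem, for every $\rho>0$,
$$\int_0^\infty\omega(\rho t^{1/p},\rho^{-1}t^{1/q})\,dt\le\rho^{-p}S_p+\rho^qS_q' .$$
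For $\rho^{p+q}=S_p/S_q'$, the right side equals $2S_p^{1/p}(S_q')^{1/q}$.

Put $t_*=\beta/(1-D)\in(0,\infty]$. If $t_*\le1$, then (3) is trivial. Otherwise (2) bounds the integral from below by
$$A\int_1^{t_*}\Big(\frac\beta t-(1-D)\Big)dt\ge A\beta(\log t_*-1).$$
This proves (3). ∎

## 5. The nonexistence statements

We use the following orthonormal systems. For $0<\varepsilon\le1$ choose a real $\theta\in C_c^\infty(\mathbb R)$ supported in $[0,1+\varepsilon]$ with $\sum_{k\in\mathbb Z}\theta(t+k)^2=1$. Put
$$\eta=\theta^{\otimes d},\qquad \Gamma_\varepsilon=(1+\varepsilon)\mathbb Z^d\times\mathbb Z^d,\qquad \eta_\mu=\pi(\mu)\eta .$$
Then $(\eta_\mu)_{\mu\in\Gamma_\varepsilon}$ is orthonormal, and $V\eta$ decays faster than any power.

### 5.1. Theorem C for $s>2d$

Suppose that $(f_n)$ is complete, satisfies (4), and has localization of magnitude $s>2d$. Its centres are relatively separated by Lemma 1.

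For every finite sum $f=\sum c_nf_n$, (4) gives $|\langle h,f\rangle|\le\delta^{-1}\|f\|\sum_n|\langle h,f_n\rangle|$. By completeness,
$$\delta\|h\|\le\sum_n|\langle h,f_n\rangle|\qquad(h\in L^2). \tag{13}$$

**Step 1: the density is at least one.** Let $Q_r=[-r,r]^{2d}$ and fix $0<\varepsilon<1$. Suppose that $Q_r$ contains fewer centres than there are points in $\Gamma_\varepsilon\cap Q_{(1-\varepsilon)r}$. Then there is a unit vector
$$h\in\operatorname{span}\{\eta_\mu:\mu\in\Gamma_\varepsilon\cap Q_{(1-\varepsilon)r}\}$$
that is orthogonal to every $f_n$ with $\lambda_n\in Q_r$.

Consider $n$ with $r_n:=|\lambda_n|_\infty>r$, and let $U_n=\lambda_n+Q_{\varepsilon r_n/2}$. Localization gives $\|Vf_n\|_{L^2(U_n^c)}\le C_\varepsilon r_n^{-s}$. The cube $U_n$ has distance at least $\varepsilon r_n/2$ from $Q_{(1-\varepsilon)r}$, so the decay of $V\eta$ gives
$$\|Vh\|_{L^2(U_n)}\le C_\varepsilon r^{2d}r_n^{-s-2d}\le C_\varepsilon r_n^{-s}.$$
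Hence $|\langle h,f_n\rangle|=|\langle Vh,Vf_n\rangle|\le C_\varepsilon r_n^{-s}$.

Summing over $n$ and using (13), we get $\delta\le C_\varepsilon r^{2d-s}$. This is false for large $r$. Letting $\varepsilon\to0$, we conclude that
$$\liminf_{r\to\infty}\#\{n:\lambda_n\in Q_r\}/|Q_r|\ge1 .$$
So the centres have a finite density $D\ge1$ along some sequence of cubes $\Omega_m$.

**Step 2: there are too few small eigenvalues.** By (8), the families $X\varphi_n$ and $P\varphi_n$ are bounded for the weight $\langle z\rangle^{2(s-1)}$. Since $s-1>d$, they are precompact, and (7) provides finite constants $K_1,K_2$. Proposition 3 applies to $(f_n)$ itself and gives
$$1-\nu(\tau)\le8\pi K_1K_2\,\nu(\tau)/\tau\qquad(\tau>0). \tag{14}$$

Let $M_m$ be the Gram matrix of $(f_n)_{\lambda_n\in\Omega_m}$. The diagonal entries of $M_m^{-1}$ are the squared norms of the coefficient functionals of this finite system. By (4) they are at most $\delta^{-2}$. Thus
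$$\sum_{l\ge0}2^l\nu_m(2^{-l})\le2\operatorname{tr}M_m^{-1}\le2N_m\delta^{-2}.$$
By Fatou's lemma, $\sum_l2^l\nu(2^{-l})<\infty$. Hence $2^l\nu(2^{-l})\to0$, which contradicts (14). ∎

### 5.2. The "only if" part of Theorem A

Suppose that $\int1/w<\infty$ and that $(f_n)$ is a $w$-localized Riesz basis. The values of $w$ on any unit cube are uniformly comparable, so $w(z)\to\infty$. By Lemma 1 the centres are relatively separated.

Let $h_n=T_{B(\lambda_n,\rho)}f_n$, where $B(\lambda,\rho)$ is the Euclidean ball. Then $f_n-h_n=V^*(1_{B(\lambda_n,\rho)^c}Vf_n)$, and (7) gives
$$\Big\|\sum c_n(f_n-h_n)\Big\|^2\le C\|c\|_2^2\sup_z\sum_{|z-\lambda_n|\ge\rho}\frac1{w(z-\lambda_n)}\le C\|c\|_2^2\int_{|y|\ge\rho-\sqrt{2d}}\frac{dy}{w(y)} .$$
The last integral tends to $0$ as $\rho\to\infty$. So for large $\rho$ the synthesis operator of $(h_n)$ is invertible, and $(h_n)$ is a Riesz basis. However,
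$$|Vh_n(z)|\le\|f_n\|\int_{B(\lambda_n,\rho)}e^{-\pi|z-u|^2/2}du,$$
so $(h_n)$ has localization of every magnitude. This contradicts §5.1. ∎

### 5.3. Theorem C for $d=1$ and $s\ge2$

We show that a uniformly minimal sequence in $L^2(\mathbb R)$ with localization of magnitude $2$ is a Riesz sequence. By §5.2 it then cannot be complete.

The centres are relatively separated, and the upper Riesz bound follows from (7). For the lower bound, let $c$ be finitely supported with $\|c\|_2=1$, and put
$$Z(y)=\sum_nc_ne^{2\pi i\sigma(\lambda_n,y)}f_n\qquad(y\in\mathbb R^2).$$
We must bound $\|Z(0)\|$ from below, independently of $c$.

By (6), $\pi(y)Z(y)-Z(0)=\sum c_n\pi(\lambda_n)(\pi(y)\varphi_n-\varphi_n)$. For $0<|y|\le1/2$, (8) and (7) give
$$\|\pi(y)Z(y)-Z(0)\|^2\le C\sup_z\sum_n\frac{\min(1,|y|\langle z-\lambda_n\rangle)^2}{\langle z-\lambda_n\rangle^4}\le C|y|^2\log\frac1{|y|}.$$
Therefore
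$$J:=\int_{|y|\le1/2}\frac{dy}{\|Z(y)\|^2}\ \ge\ \int_{|y|\le1/2}\frac{dy}{2\|Z(0)\|^2+C|y|^2\log(1/|y|)} . \tag{15}$$
Here $J$ is finite, because $Z$ is continuous and never zero. The right side of (15) tends to infinity as $\|Z(0)\|\to0$. So it suffices to bound $J$ from above, independently of $c$.

Let $m(y)=J^{-1}\|Z(y)\|^{-2}1_{|y|\le1/2}$, which is a probability density. Put $\check m(z)=\int m(y)e^{2\pi i\sigma(z,y)}dy$. Then $\operatorname{Re}\check m(z)\ge1/2$ for $|z|\le1/3$. By the vector-valued Plancherel theorem and (4),
$$\frac1J=\int\|m(y)Z(y)\|^2dy=\int\Big\|\sum_nc_n\check m(\lambda_n-z)f_n\Big\|^2dz\ge\frac{\delta^2}4\int\max_n\big(|c_n|^2\,1_{|z-\lambda_n|\le1/3}\big)\,dz .$$
The discs $B(\lambda_n,1/3)$ have bounded overlap. Hence the last integral is at least a fixed positive multiple of $\|c\|_2^2=1$. ∎

## 6. The constructions

### 6.1. A common scheme

Use the orthonormal system $(\eta_\mu)_{\mu\in\Gamma}$ of Section 5, with $\Gamma=\Gamma_1$. The orthogonal projection onto its closed span preserves the Schwartz class, since Schwartz functions have rapidly decreasing coefficients. So by Gram–Schmidt the system extends to an orthonormal basis $\mathcal B$ of $L^2$ consisting of Schwartz functions.

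Let $\mathcal D$ be the algebraic span of $\mathcal B$. List $\mathcal B$ as $b_1,b_2,\dots$, with every element repeated infinitely often.

We recursively choose unit vectors $e_k\in\mathcal D$, finite sets $I_k\subset\Gamma$ and finite-dimensional spaces $E_k\subset\mathcal D$. At step $k$, first choose $e_k$ orthogonal to $E_1,\dots,E_{k-1}$ such that
$$b_k\in E_1\oplus\dots\oplus E_{k-1}\oplus\mathbb Ce_k .$$
Call $\mu\in\Gamma$ *admissible* if $\mu\notin I_1\cup\dots\cup I_{k-1}$ and $\eta_\mu$ is orthogonal to $e_k,E_1,\dots,E_{k-1}$. All but finitely many $\mu$ are admissible.

In each construction below, $I_k$ consists of admissible points, and
$$E_k\subset\operatorname{span}\big(\{e_k\}\cup\{\eta_\mu:\mu\in I_k\}\big),\qquad \operatorname{dist}(e_k,E_k)\le1/k .$$
The $E_k$ are then mutually orthogonal, and $\operatorname{dist}(b_k,E_1\oplus\dots\oplus E_k)\le1/k$. Hence
$$L^2(\mathbb R^d)=\bigoplus_kE_k. \tag{16}$$

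Write $\|f\|_{w,\mu}^2=\int|Vf(z)|^2w(z-\mu)\,dz=\|\pi(\mu)^{-1}f\|_w^2$. By the definition of a weight,
$$\|\eta_{\mu'}\|_{w,\mu}^2\le Cw(\mu'-\mu),\qquad \|e\|_{w,\mu}^2\le C_e\,w(-\mu)\quad(e\in\mathcal D). \tag{17}$$
If $\int1/w=\infty$, then at every step the sum of $1/w(-\mu)$ over the admissible $\mu$ diverges.

### 6.2. Riesz bases in Theorem A

Assume $\int1/w=\infty$. Choose a nonempty $I_k$ with $S_k:=\sum_{\mu\in I_k}1/w(-\mu)\ge C_{e_k}$. For $\mu\in I_k$ put $c_\mu=(S_kw(-\mu))^{-1/2}$. Define
$$W_k=\operatorname{span}\{\eta_\mu:\mu\in I_k\},\qquad v_k=\sum_{\mu\in I_k}c_\mu\eta_\mu,\qquad E_k=(W_k\ominus\mathbb Cv_k)\oplus\mathbb Ce_k .$$
Note that $\|v_k\|=1$. Set
$$f_\mu=\eta_\mu+2c_\mu e_k\qquad(\mu\in I_k).$$
By (17), $\|f_\mu\|_{w,\mu}\le\|\eta\|_w+2$. So $(f_\mu)$ is $w$-localized.

Let $W=\bigoplus_kW_k$, and let $\Pi$ be the orthogonal projection of $W$ onto the closed span of the $v_k$. Define $U:W\to L^2$ to be the identity on each $W_k\ominus\mathbb Cv_k$, with $Uv_k=e_k$. By (16), $U$ is unitary.

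For $\mu\in I_k$ we have $\Pi\eta_\mu=c_\mu v_k$ and $U\eta_\mu=\eta_\mu-c_\mu v_k+c_\mu e_k$. Hence $f_\mu=F\eta_\mu$, where
$$F=U(1+\Pi)+\Pi=\big(1+\tfrac12\Pi U^*\big)\,U\,(1+\Pi).$$
All three factors are invertible, the first because $\|\frac12\Pi U^*\|\le\frac12$. Thus $F:W\to L^2$ is an isomorphism, and $(f_\mu)$ is a Riesz basis of $L^2$. ∎

### 6.3. Orthonormal bases in Theorem A

Assume in addition that $w$ is even and $w(z+z')\le C(w(z)+w(z'))$. Write $e=e_k$. Let $\mu_1,\dots,\mu_J$ be distinct admissible points, ordered so that $w(\mu_1)\le\dots\le w(\mu_J)$.

Since $\sup_z\sum_\mu|V\eta_\mu(z)|<\infty$, Cauchy–Schwarz gives
$$\Big|\sum_{i<j}c_iV\eta_{\mu_i}\Big|^2\le C\sum_{i<j}|c_i|^2|V\eta_{\mu_i}| .$$
Integrate against $w(z-\mu_j)$ and use the rapid decay of $V\eta$:
$$\Big\|\sum_{i<j}c_i\eta_{\mu_i}\Big\|_{w,\mu_j}^2\le C\sum_{i<j}|c_i|^2w(\mu_i-\mu_j)\le C\|c\|_2^2\,w(\mu_j).$$
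Together with (17), this gives a constant $C'_e\ge1$, independent of $J$ and of the chosen points, such that
$$\|g\|_{w,\mu_j}^2\le C_e'\,w(\mu_j)\quad\text{for every unit vector } g\in\operatorname{span}\{e,\eta_{\mu_1},\dots,\eta_{\mu_{j-1}}\}. \tag{18}$$

Define $\theta_j\in(0,\pi/2]$ by $\sin^2\theta_j=1/(C'_ew(\mu_j))$. Starting from $g_0=e$, perform the successive rotations
$$f_{\mu_j}=\cos\theta_j\,\eta_{\mu_j}+\sin\theta_j\,g_{j-1},\qquad g_j=-\sin\theta_j\,\eta_{\mu_j}+\cos\theta_j\,g_{j-1}.$$
Then $f_{\mu_1},\dots,f_{\mu_J},g_J$ is an orthonormal basis of $\operatorname{span}\{e,\eta_{\mu_1},\dots,\eta_{\mu_J}\}$. By (18),
$$\|f_{\mu_j}\|_{w,\mu_j}\le\|\eta\|_w+1.$$

Put $I_k=\{\mu_1,\dots,\mu_J\}$ and $E_k=\operatorname{span}\{f_{\mu_1},\dots,f_{\mu_J}\}$. Then
$$\operatorname{dist}(e,E_k)^2=|\langle e,g_J\rangle|^2=\prod_j\cos^2\theta_j\le\exp\Big(-\frac1{C_e'}\sum_j\frac1{w(\mu_j)}\Big).$$
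Since the sum over all admissible points diverges, we can choose the points so that this is at most $k^{-2}$. By (16), the vectors $f_\mu$ from all steps form a $w$-localized orthonormal basis. This completes the proof of Theorem A. ∎

### 6.4. Existence in Theorem C

For $d=1$ and $s<2$, take the complete and minimal system $G(g,\mathbb Z^2)$ of [NO1, Theorem 1(b)], quoted in the introduction. The lattice shifts are unitary and permute its elements transitively. So every element has the same positive distance from the closed span of the others, which is (4).

Now let $d\ge2$ and $w=\langle z\rangle^{4d}$; it suffices to treat this case, $s=2d$. Fix a linear bijection $\iota:\mathbb Z^{2d}\to\Gamma$. At step $k$, consider the nearest-neighbour graph on $\mathcal G=\{R+1,\dots,2R\}^{2d}$, where $R$ is a large integer.

To each edge $\{v,v'\}$ assign the point $\iota(v+v')$. Distinct edges receive distinct points, and all these points are admissible when $R$ is large. Let $I_k$ be the set of these points. For $v\in\mathcal G$ put
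$$f_v=R^{-2d}e_k+\sum_{v'\in\mathcal G,\ v'\sim v}\pm\,\eta_{\iota(v+v')},$$
where the sign is that of the nonzero coordinate of $v'-v$. Let $E_k=\operatorname{span}\{f_v:v\in\mathcal G\}$.

*Completeness.* We have $\sum_vf_v=e_k$, so $e_k\in E_k$. By (16), the union of these systems over all $k$ is complete.

*Localization.* Give $f_v$ the centre $\mu=\iota(2v)$. There are at most $4d$ edge terms, and each has bounded $\|\cdot\|_{w,\mu}$-norm by (17). Also
$$\|R^{-2d}e_k\|_{w,\mu}^2\le C_dR^{-4d}\big(\|e_k\|_w^2+R^{4d}\big)\le2C_d$$
once $R$ is large enough.

*Uniform minimality.* The spaces $E_k$ are orthogonal, so it suffices to prove (4) in each block with $\delta$ independent of $R$. Let $c_*$ be the mean of $(c_v)_{v\in\mathcal G}$. Then
$$\Big\|\sum_vc_vf_v\Big\|^2=|c_*|^2+\mathcal E(c),\qquad \mathcal E(c)=\sum_{\text{edges }\{v,v'\}}|c_v-c_{v'}|^2 .$$
The graph Laplacian of $\mathcal G$ has an orthonormal eigenbasis of products of cosines, indexed by $l\in\{0,\dots,R-1\}^{2d}$. These eigenvectors are bounded in modulus by $(2/R)^d$. Their eigenvalues are
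$$\sum_i4\sin^2\frac{\pi l_i}{2R}\ge\frac{4|l|^2}{R^2}.$$
Expanding $c-c_*$ in this basis and applying Cauchy–Schwarz gives
$$|c_v-c_*|^2\le\mathcal E(c)\,\Big(\frac2R\Big)^{2d}\sum_{l\ne0}\frac{R^2}{4|l|^2}\le C_d\,\mathcal E(c).$$
The last step uses $\sum_{l\neq0}|l|^{-2}\le C_dR^{2d-2}$, which holds because $2d>2$. Hence $\max_v|c_v|\le C_d\|\sum c_vf_v\|$.

Together with §5.1 and §5.3, this proves Theorem C. ∎
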